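\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm,enumerate}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\ucC}{\underline{\cC}}
\newcommand{\ocC}{\overline{\cC}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rmod}{mod}
\DeclareMathOperator{\im}{im}
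\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\rA}{\mathrm{A}}\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}\newcommand{\rH}{\mathrm{H}}
\newcommand{\rI}{\mathrm{I}}\newcommand{\rJ}{\mathrm{J}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\bfG}{\mathbf{G}}\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfM}{\mathbf{M}}\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfP}{\mathbf{P}}

\begin{document}

\title[Short exact sequences of $2$-representations without adjunctions]{Short exact sequences of finitary $2$-representations without adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a weakly fiat $2$-category, Chan and Miemietz classified the short exact sequences of $2$-representations with a given middle term by coidempotent subcoalgebras. We extend this classification to all finitary $2$-categories, for sequences whose middle and right-hand terms are given by coalgebras. We then determine exactly when the hypothesis on the right-hand term is automatic, and exactly when the left-hand term is also given by a coalgebra. The same method shows that finite semisimple weakly rigid monoidal categories with simple unit are rigid.
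\end{abstract}

\maketitle

\section*{Introduction}

Finitary $2$-categories were introduced in \cite{MM1} as a categorified version of finite-dimensional algebras. By \cite{MM5}, their finitary $2$-representations are assembled from transitive ones, and each step of this assembly is a short exact sequence in the sense used in \cite{CMa}. None of this requires $1$-morphisms to have adjoints. The main tool for computing with $2$-representations, on the other hand, was developed for weakly fiat $2$-categories, in which all adjoints exist. Over such a $2$-category $\cC$, every finitary $2$-representation is {\bf coalgebraic}, that is, equivalent to the category $\inj_{\ucC}(\rC)$ of injective comodules over a coalgebra $1$-morphism $\rC$, see \cite{MMMT}. Its quotients come from subcoalgebras of $\rC$, see \cite{MMMZ}. Chan and Miemietz \cite[Theorem 20]{CMi} proved that the short exact sequences with middle term $\inj_{\ucC}(\rC)$ correspond to the coidempotent subcoalgebras of $\rC$, and they described the left-hand term by an explicit coalgebra.

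Later work has gone in two directions. In \cite{CSZ}, the ideals of an algebra in a finite tensor category are matched, compatibly with products, with the stable ideals in its category of projective modules. This is carried over to the setting of finite pre-tensor categories in \cite{DS}. Both articles assume that all projective objects have duals. In \cite{St,SZ}, duals are not assumed, but (co)algebras in the given category are replaced by algebras of Tambara modules, respectively by lax module monads. Examples in \cite[Section 10.4]{St} show that some such replacement is necessary in general.

Here we keep coalgebra $1$-morphisms, let $\cC$ be any finitary $2$-category over any field, and address three questions.
\begin{itemize}
\item Which short exact sequences do coidempotent subcoalgebras classify?
\item For which $\cC$ do they classify all sequences with coalgebraic middle term?
\item For which $\cC$ is the left-hand term coalgebraic as well?
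\end{itemize}

Our main result, Theorem \ref{main}, answers each of them by a necessary and sufficient condition.
\begin{itemize}
\item For every $\cC$, the coidempotent subcoalgebras $\rD$ of $\rC$ are in bijection with the short exact sequences
\[0\longrightarrow\bfN\longrightarrow\inj_{\ucC}(\rC)\longrightarrow\bfK\longrightarrow0\]
in which $\bfK$ is coalgebraic. The quotient morphism is then $-\square_\rC\rD$.
\item The $2$-representation $\bfK$ is coalgebraic for all $\rC$ and $\bfN$ if and only if every indecomposable $1$-morphism $\rF$ admits a $2$-morphism $\eta\colon\one\to\rG\rF$ for which $\rF\eta\colon\rF\to\rF\rG\rF$ is a split monomorphism. It suffices to test $\rC=\one$.
\item Both $\bfK$ and $\bfN$ are always coalgebraic if and only if every left cell contains at least one $1$-morphism with a right adjoint.
\item All finitary $2$-representations are coalgebraic if and only if $\cC$ is weakly fiat. This is also exactly when the particular coalgebra chosen in \cite{CMi} always describes $\bfN$ in the way stated there.
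\end{itemize}
The four classes of $2$-categories in this list are pairwise different. The second contains $2$-categories in which no indecomposable $1$-morphism other than the identity has a right adjoint. It also contains $2$-categories for which the correspondence between subcoalgebras and arbitrary stable ideals fails, so the second statement cannot be deduced from an analogue of the lattice isomorphisms in \cite{CSZ,DS}.

The main difficulty is sufficiency in the second and third statements. Without a counit, the splitting of $\rF\eta$ need not be compatible with the idempotent endomorphisms of a comodule $\rF\rC$. We replace the missing counit by a counting argument on a two-sided cell. The use of Perron--Frobenius theory on cells goes back to \cite{MM5,KM}, and its use to control projective covers to \cite[Theorem 11]{KMMZ}, see also \cite[Theorem 3.1]{Zi}. Our argument also proves that a finite semisimple weakly rigid monoidal category with simple unit is rigid (Corollary \ref{semisimple}). For braided categories, this is due to Etingof and Penneys \cite{EP}.

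Section \ref{s1} fixes notation and explains how to pass from coalgebras to algebras, for which we write the proofs. Section \ref{s2} treats adjoints, internal homs and the counting argument. Section \ref{s3} applies these to idempotent ideals and ends with the main theorem. Section \ref{s4} contains examples.

\section{Recollections}\label{s1}

Throughout, $\Bbbk$ is an arbitrary field, and categories and functors are $\Bbbk$-linear.

\subsection{$2$-categories and $2$-representations}

An additive, idempotent complete category is {\bf finitary} if its morphism spaces are finite-dimensional and it has finitely many indecomposable objects up to isomorphism. We fix a {\bf finitary $2$-category} $\cC$. Thus $\cC$ has finitely many objects, finitary morphism categories, bilinear horizontal composition and indecomposable identities $\one_\ti$.

We identify $\cC$ with the monoidal category $\bigoplus_{\ti,\tj}\cC(\ti,\tj)$, whose unit is $\one=\bigoplus_\ti\one_\ti$ and in which non-composable $1$-morphisms have product zero. All its objects will be called $1$-morphisms. Horizontal composition is written as juxtaposition and vertical composition as $\circ$. Coherence isomorphisms are suppressed. We let $\rE$ be the direct sum of a set of representatives of the indecomposable $1$-morphisms.

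A {\bf left adjoint} of $\rF$ is a $1$-morphism $\rG$ with $2$-morphisms $\eta\colon\one\to\rF\rG$ and $\varepsilon\colon\rG\rF\to\one$ satisfying the two triangle identities. In this case $\rF$ is a {\bf right adjoint} of $\rG$. We call $\cC$ {\bf weakly fiat} if all $1$-morphisms have adjoints on both sides.

For indecomposable $\rF,\rG$, write $\rF\le_L\rG$ if $\rG$ is a summand of $\rE\rF$, and $\rF\le_J\rG$ if $\rG$ is a summand of $\rE\rF\rE$. The equivalence classes of these preorders are the {\bf left cells} and the {\bf two-sided cells}. The equivalence relations are denoted by $\sim_L$ and $\sim_J$.

We regard a {\bf finitary $2$-representation} $\bfM$ as a finitary left module category over $\cC$. Morphisms of $2$-representations are strong module functors. A {\bf $2$-subrepresentation} is a full subcategory closed under isomorphisms, finite direct sums, summands and the action. The one {\bf generated} by an object $X$ is $\bfG(X)=\add\{\rF X\mid\rF\in\cC\}$. We write $\bfP$ for $\cC$ acting on itself, which is the sum of the principal $2$-representations.

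\subsection{Algebra $1$-morphisms and their modules}

The projective abelianisation $\ocC$ is the category of contravariant functors from $\cC$ to finite-dimensional vector spaces. It is equivalent to the category of finite-dimensional right $\End(\rE)$-modules, and its projective objects are the objects of $\cC$. Composition extends to a monoidal structure on $\ocC$ which is right exact in each variable, see \cite[Section 3]{MMMT} and \cite[Section 10.3]{St}. We do not assume any left exactness. For indecomposable $\rF$, we denote its simple top in $\ocC$ by $L_\rF$.

An {\bf algebra $1$-morphism} is an algebra object $\rA$ in $\ocC$. Let $\rmod(\rA)$ be the category of right $\rA$-modules $M$ in $\ocC$, with action maps $a_M\colon M\rA\to M$. It is abelian, with kernels and cokernels computed in $\ocC$, and
\begin{equation}\label{free}
\Hom_\rA(\rF\rA,M)\cong\Hom_{\ocC}(\rF,M).
\end{equation}
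Hence $\rmod(\rA)$ is a length category with projective covers. Its projective objects form the finitary $2$-representation $\proj(\rA)=\bfG(\rA)$. A $2$-representation equivalent to one of this form is called {\bf algebraic}. For example, $\bfP=\proj(\one)$.

An {\bf ideal} of $\rA$ is a subbimodule $\rJ\subseteq\rA$. We write $M\cdot\rJ$ for the image of $M\rJ\to M$, and call $\rJ$ {\bf idempotent} if $\rJ\cdot\rJ=\rJ$. The modules over the algebra $\rA/\rJ$ are the $\rA$-modules with $M\cdot\rJ=0$, and $M\otimes_\rA\rA/\rJ=M/(M\cdot\rJ)$. For a module map $f$ with domain $M$, and for $\rF\in\cC$, right exactness gives
\begin{equation}\label{dot}
f(M\cdot\rJ)=f(M)\cdot\rJ,\qquad(\rF M)\cdot\rJ=\im\big(\rF(M\cdot\rJ)\to\rF M\big).
\end{equation}

\subsection{Internal homs}

For objects $X,Y$ of a finitary $2$-representation $\bfM$, the {\bf internal hom} $[X,Y]\in\ocC$ is the functor $\rF\mapsto\Hom_\bfM(\rF X,Y)$. We denote by $f^\flat\colon\rF\to[X,Y]$ the morphism corresponding to $f\colon\rF X\to Y$. There is a unique morphism
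\[\theta_{\rG,Y}\colon\rG[X,Y]\to[X,\rG Y]\qquad\text{with}\qquad\theta_{\rG,Y}\circ\rG f^\flat=(\rG f)^\flat\quad\text{for all }f,\]
as one sees by applying $\rG$ to a projective presentation of $[X,Y]$. It is natural in $\rG$, $X$ and $Y$, and satisfies
\begin{equation}\label{lax}
\theta_{\one,Y}=\id,\qquad\theta_{\rG'\rG,Y}=\theta_{\rG',\rG Y}\circ\rG'\theta_{\rG,Y}.
\end{equation}
Similarly, there is a unique morphism $[X,Y][X,X]\to[X,Y]$ whose composite with $f^\flat g^\flat$ is $(f\circ\rF g)^\flat$ for all $f\colon\rF X\to Y$ and $g\colon\rG X\to X$. It makes $[X,X]$ an algebra, $[X,Y]$ a right $[X,X]$-module and $\theta_{\rG,Y}$ a module map.

\subsection{Coalgebra $1$-morphisms and duality}\label{duality}

Let $\cC^\co$ be obtained from $\cC$ by reversing the $2$-morphisms. Passing to opposite categories identifies the $2$-representations of $\cC$ with those of $\cC^\co$. The injective abelianisation $\ucC$ is obtained by reversing the morphisms in $\overline{\cC^\co}$.

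A {\bf coalgebra $1$-morphism} is a coalgebra object $\rC$ in $\ucC$. Its injective right comodules form a $2$-representation $\inj_{\ucC}(\rC)$, and a $2$-representation equivalent to one of this form is {\bf coalgebraic}. Subcoalgebras are regarded as subobjects. As in \cite[Definition 10]{CMi}, a subcoalgebra $\rD$ is {\bf coidempotent} if the map $\rC/\rD\to(\rC/\rD)(\rC/\rD)$ induced by comultiplication is a monomorphism. Reversing arrows gives the following dictionary.
\[
\begin{array}{c|c}
\text{over }\cC&\text{over }\cC^\co\\\hline
\text{coalgebra }\rC,\ \inj_{\ucC}(\rC)&\text{algebra }\rA,\ \proj(\rA)\\
\text{subcoalgebra }\rD,\ \text{quotient }\rC/\rD&\text{quotient algebra }\rA/\rJ,\ \text{ideal }\rJ\\
\rD\text{ is coidempotent}&\rJ\text{ is idempotent}\\
\text{cotensor product }\square_\rC&\text{tensor product }\otimes_\rA\\
\text{injective hull}&\text{projective cover}\\
\text{the coalgebra }[X,X]\text{ of \cite{MMMT,CMi}}&\text{the algebra }[X,X]\\
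\text{right adjoint}&\text{left adjoint}
\end{array}
\]

\subsection{Extensions of $2$-representations}

A sequence $0\to\bfN\to\bfM\to\bfK\to0$ of finitary $2$-representations is {\bf short exact} if the first morphism is fully faithful, the second is full and dense, and the second annihilates precisely the morphisms which factor through an object coming from $\bfN$. We identify two such sequences if they differ by equivalences of the outer terms. A short exact sequence with middle term $\bfM$ is then the same as a $2$-subrepresentation $\bfN\subseteq\bfM$, and we write $\bfK=\bfM/\bfN$.

\section{Preliminary results}\label{s2}

\subsection{Existence of adjoints}

The first part of the next lemma is a standard observation of Par\'e, see \cite[IV.1, Exercise 4]{McL}.

\begin{lemma}\label{adjoints}
Let $\rF$ be a $1$-morphism.
\begin{enumerate}[$($i$)$]
\item If $\eta\colon\one\to\rF\rG$ and $\varepsilon\colon\rG\rF\to\one$ satisfy $\rF\varepsilon\circ\eta\rF=\id_\rF$, then $\rF$ has a left adjoint.
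\item If $\one$ is a summand of $\rG\rH$ and $\rH\rF$ has a left adjoint, then so does $\rF$.
\item If $\rF$ has a left adjoint and $\rE$ is a summand of $\rF$, then $\cC$ is weakly fiat.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $e=\varepsilon\rG\circ\rG\eta$. The interchange law gives $\rF e\circ\eta=\eta$ and $\varepsilon\circ e\rF=\varepsilon$, and hence $e\circ e=e$. The image of $e$ is a left adjoint of $\rF$.

(ii) Choose $\sigma\colon\one\to\rG\rH$ with retraction $\pi$. Let $\rW$ be left adjoint to $\rH\rF$, with unit $\eta$ and counit $\varepsilon\colon\rW\rH\rF\to\one$. Then $\eta'=\pi\rF\rW\rH\circ\rG\eta\rH\circ\sigma$ satisfies
\[\rF\varepsilon\circ\eta'\rF=\pi\rF\circ\rG(\rH\rF\varepsilon\circ\eta\rH\rF)\circ\sigma\rF=\id_\rF,\]
so (i) applies.

(iii) The hypothesis of (i) passes to finite direct sums and, by composing with inclusions and projections, to summands. Thus every $1$-morphism has a left adjoint. Taking left adjoints is a fully faithful contravariant functor, so it induces an injection from the finite set of isomorphism classes of indecomposables to itself. This injection is onto, so every $1$-morphism also has a right adjoint.
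\end{proof}

\subsection{Strong objects}

We call $X$ {\bf strong} in $\bfM$ if $\theta_{\rG,Y}\colon\rG[X,Y]\to[X,\rG Y]$ is invertible for all $\rG\in\cC$ and $Y\in\bfM$. This property is preserved by finite direct sums, by summands, by equivalences of $2$-representations, and by passing to a $2$-subrepresentation containing $X$. By choosing an epimorphism $t^\flat\colon\rH'\to[X,Y]$, one sees that all $\theta_{\rG,Y}$ are epimorphisms if and only if the following condition holds.
\begin{itemize}
\item[(F)] Every morphism $f\colon\rH X\to\rG Y$ in $\bfM$ has the form $f=\rG t\circ uX$ for some $u\colon\rH\to\rG\rH'$ in $\cC$ and $t\colon\rH'X\to Y$ in $\bfM$.
\end{itemize}

Part (i) below is the reconstruction argument of \cite{Os,MMMT}. For its formulation without duals, compare \cite[Theorem 4]{St}.

\begin{lemma}\label{strong}
Let $\bfM$ be a finitary $2$-representation and $\rA$ an algebra $1$-morphism.
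\begin{enumerate}[$($i$)$]
\item $\bfM$ is algebraic if and only if it is generated by a strong object $X$. In this case $[X,-]\colon\bfM\to\proj([X,X])$ is an equivalence. If moreover $\bfM\subseteq\proj(\rA)$, its inverse is $-\otimes_{[X,X]}X$.
\item If $\rH$ has a left adjoint, then $\rH\rA$ is strong in $\proj(\rA)$. Conversely, if $\rH$ is strong in $\bfP$, then it has a left adjoint.
\item An object $X$ satisfying {\rm(F)} in $\proj(\rA)$ is strong in $\proj(\rA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{free}, we have $[\rA,Y]=Y$ in $\proj(\rA)$, and $\theta$ becomes the identity. So $\rA$ is a strong generator. Conversely, let $X$ be a strong generator of $\bfM$ and put $\rB=[X,X]$. Then $\theta$ makes $[X,-]$ a strong module functor to $\rmod(\rB)$ which sends $\rF X$ to $\rF\rB$. It induces the bijections
\[\Hom_\bfM(\rF X,Y)\cong\Hom_{\ocC}(\rF,[X,Y])\cong\Hom_\rB(\rF\rB,[X,Y]).\]
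Passing to summands, it is an equivalence onto $\proj(\rB)$. If $\bfM\subseteq\proj(\rA)$, then evaluation makes $X$ a $\rB$-$\rA$-bimodule. The evaluation $[X,Y]\otimes_\rB X\to Y$ is invertible for $Y=\rF X$, hence for all $Y\in\bfM$.

(ii) Let $\rW$ be left adjoint to $\rH$. The bijections
\[\Hom_\rA(\rF\rH\rA,Y)\cong\Hom_{\ocC}(\rF\rH,Y)\cong\Hom_{\ocC}(\rF,Y\rW)\]
commute with left multiplication by $1$-morphisms. They identify $[\rH\rA,Y]$ with $Y\rW$ and $\theta$ with the identity. For the converse, apply (F) to the identity $\one\rH\to\rH\one$, with $X=\rH$ and $Y=\one$, and use Lemma \ref{adjoints}(i).

(iii) Choose a module map $\iota\colon X\to\rG_0\rA$ with retraction $\rho$. By \eqref{free}, we have $\rho=a_X\circ\rho_0\rA$ for some $\rho_0\colon\rG_0\to X$. By (F), we have $\iota=\rG_0t\circ uX$ with $u\colon\one\to\rG_0\rH_0$ and a module map $t\colon\rH_0X\to\rA$. Then $c=\rho_0\rH_0\circ u\colon\one\to X\rH_0$ satisfies
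\begin{equation}\label{dualbasis}
a_X\circ Xt\circ cX=\rho\circ\iota=\id_X.
\end{equation}
Define $\alpha_Y\colon[X,Y]\to Y\rH_0$ and $\beta_Y\colon Y\rH_0\to[X,Y]$ by
\[\alpha_Y\circ f^\flat=f\rH_0\circ\rF c,\qquad\beta_Y\circ g=(a_Y\circ Yt\circ gX)^\flat\]
for module maps $f\colon\rF X\to Y$ and morphisms $g\colon\rF\to Y\rH_0$. Both rules are natural in $\rF\in\cC$, so they define morphisms in $\ocC$. Since $f$ is a module map, \eqref{dualbasis} gives
\[a_Y\circ Yt\circ f\rH_0X\circ\rF cX=f\circ\rF(a_X\circ Xt\circ cX)=f.\]
Thus $\beta_Y\circ\alpha_Y=\id$. Precomposing with $\rG f^\flat$, respectively $\rG g$, shows that
\[\alpha_{\rG Y}\circ\theta_{\rG,Y}=\rG\alpha_Y,\qquad\theta_{\rG,Y}\circ\rG\beta_Y=\beta_{\rG Y}.\]
Therefore $\rG\beta_Y\circ\alpha_{\rG Y}$ is inverse to $\theta_{\rG,Y}$.
\end{proof}

\subsection{Counting on a two-sided cell}

Fix a two-sided cell $\J$. Let $\cC_{\ge\J}$ be the additive closure of the indecomposable $1$-morphisms $\rG\ge_J\J$. It is stable under multiplication by $\cC$ on either side. A {\bf weight} is a real-valued function on the isomorphism classes in $\cC_{\ge\J}$ which is additive on direct sums and vanishes on the indecomposables outside $\J$.

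We use Perron's theorem: the spectral radius of a square matrix with positive entries is an eigenvalue, and its eigenspace is a line spanned by a vector with positive entries.

\begin{lemma}\label{perron}
There are a real number $\lambda$ and a weight $d$, positive on $\J$, with the following properties.
\begin{enumerate}[$($i$)$]
\item $d(\rE\rG)=\lambda d(\rG)$ for all $\rG\in\cC_{\ge\J}$.
\item If a weight $k$ satisfies $k(\rE\rG)\le\lambda k(\rG)$ for all $\rG\in\cC_{\ge\J}$, then equality holds for all such $\rG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the real split Grothendieck group of $\cC_{\ge\J}$ modulo the span of the indecomposables outside $\J$. It has basis $\J$, and weights are the linear forms on $V$. Left and right multiplication by $\rE$ induce commuting operators $l$ and $r$ on $V$. As $\J$ is a two-sided cell, all matrix entries of $lr$ are positive.

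Let $v\in V$ and $d\in V^*$ be positive Perron eigenvectors of $lr$ and its transpose. Since $l$ commutes with $lr$, we have $lv=\lambda v$ and $d\circ l=\lambda'd$ for some $\lambda,\lambda'$. Evaluating $d(lv)$ and using $d(v)>0$ gives $\lambda=\lambda'$. This proves (i). In (ii), the form $\lambda k-k\circ l$ is non-negative on the basis $\J$ and vanishes on the positive vector $v$. Hence it is zero.
\end{proof}

\begin{lemma}\label{balance}
Let $M\in\ocC$. Suppose that, for each $\rG\in\cC_{\ge\J}$, we are given a quotient $Q(\rG)$ of $\rG M$ and an epimorphism $\pi_\rG\colon\rE Q(\rG)\to Q(\rE\rG)$ in $\ocC$. Suppose also that $Q$ induces an additive map on isomorphism classes. Then every morphism $\rE Q(\rG)\to L_\rF$ with $\rF\in\J$ factors through $\pi_\rG$.
\end{lemma}

\begin{proof}
If $Z\in\ocC$ is a quotient of an object of $\cC_{\ge\J}$, then its projective cover $P_Z$ lies in $\cC_{\ge\J}$. For such $Z$, put
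\[p(Z)=d(P_Z)=\sum_{\rF\in\J}d(\rF)\,[\operatorname{top}Z:L_\rF].\]
The function $p$ is additive on direct sums and does not increase on passing to a quotient. As $\rE Z$ is a quotient of $\rE P_Z$, Lemma \ref{perron}(i) gives $p(\rE Z)\le\lambda p(Z)$.

Choose an epimorphism $\rW\to M$ with $\rW\in\cC$. Then $Q(\rG)$ is a quotient of $\rG\rW\in\cC_{\ge\J}$. If $\rG$ is indecomposable and not in $\J$, then $\rG\rW$ has no summand in $\J$. So $k(\rG)=p(Q(\rG))$ is a weight, and
\[k(\rE\rG)\le p(\rE Q(\rG))\le\lambda k(\rG).\]
By Lemma \ref{perron}(ii), both inequalities are equalities. Since $d$ is positive on $\J$, the epimorphism induced by $\pi_\rG$ on tops is invertible on the $L_\rF$-isotypic components for all $\rF\in\J$. This is the claim.
\end{proof}

\subsection{Regular $2$-categories}

\begin{definition}
We call $\cC$ {\bf regular} if, for every indecomposable $\rF$, there are a $1$-morphism $\rG$ and a $2$-morphism $\varepsilon\colon\rG\rF\to\one$ such that $\rF\varepsilon\colon\rF\rG\rF\to\rF$ is a split epimorphism. We call $\cC$ {\bf coregular} if $\cC^\co$ is regular. This means that every indecomposable $\rF$ admits some $\eta\colon\one\to\rG\rF$ such that $\rF\eta$ is a split monomorphism.
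\end{definition}

The name alludes to the equation $fgf=f$ in a regular semigroup. By the triangle identities, weakly fiat $2$-categories are regular and coregular.

A {\bf stable family} for $M\in\ocC$ is a collection of subobjects $K(\rG)\subseteq\rG M$, for $\rG\in\cC$, such that
\begin{itemize}
\item $uM$ maps $K(\rG)$ into $K(\rG')$ for every $2$-morphism $u\colon\rG\to\rG'$;
\item the image of $\rG'K(\rG)\to\rG'\rG M$ lies in $K(\rG'\rG)$ for all $\rG,\rG'$.
\end{itemize}
The next statement is our substitute for adjunction.

\begin{proposition}\label{key}
Let $\cC$ be regular and let $K$ be a stable family for $M$ with $K(\one)=0$. If $\rF\sim_J\rF'$ are indecomposable, then every morphism $\varphi\colon\rF M\to L_{\rF'}$ vanishes on $K(\rF)$.
\end{proposition}

\begin{proof}
Let $\J$ be the two-sided cell of $\rF$ and put $Q(\rG)=\rG M/K(\rG)$. By the first axiom of a stable family, $Q$ is an additive functor. By right exactness, $\rE Q(\rG)$ is the quotient of $\rE\rG M$ by the image of $\rE K(\rG)$. The second axiom therefore provides epimorphisms $\pi_\rG\colon\rE Q(\rG)\to Q(\rE\rG)$, and Lemma \ref{balance} applies.

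By regularity, there are $\rH\in\cC_{\ge\J}$ and $\varepsilon\colon\rH\to\one$ such that $\rF\varepsilon$ is a split epimorphism. Choose a split epimorphism $r\colon\rE\to\rF$. Then
\[w=\rF\varepsilon\circ r\rH=r\circ\rE\varepsilon\colon\ \rE\rH\to\rF\]
has a section $s$, by the first expression. The morphism $\varepsilon M$ maps $K(\rH)$ into $K(\one)=0$. By the second expression, $wM$ thus vanishes on the image of $\rE K(\rH)$, so $\varphi\circ wM$ descends to $\rE Q(\rH)$. By Lemma \ref{balance}, it descends further to $Q(\rE\rH)$, that is, it vanishes on $K(\rE\rH)$. Finally, $sM$ maps $K(\rF)$ into $K(\rE\rH)$, and $\varphi=\varphi\circ wM\circ sM$.
\end{proof}

\section{Idempotent ideals and extensions}\label{s3}

\subsection{Idempotent ideals and algebraic quotients}

In this subsection, $\cC$ is any finitary $2$-category and $\rA$ is an algebra $1$-morphism. For an ideal $\rJ$, put
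\[\Phi_\rJ=-\otimes_\rA\rA/\rJ\colon\proj(\rA)\to\proj(\rA/\rJ),\qquad\bfN_\rJ=\{N\in\proj(\rA)\mid N\cdot\rJ=N\}.\]
By right exactness, $\Phi_\rJ$ is a morphism of $2$-representations. It annihilates $f\colon X\to Y$ if and only if $\im f\subseteq Y\cdot\rJ$. The objects it annihilates form the $2$-subrepresentation $\bfN_\rJ$.

\begin{lemma}\label{ses}
The morphism $\Phi_\rJ$ is full and dense. If $\rJ$ is idempotent, with projective cover $P$ in $\rmod(\rA)$, then $\bfN_\rJ=\bfG(P)$ and the sequence
\[0\longrightarrow\bfN_\rJ\longrightarrow\proj(\rA)\xrightarrow{\ \Phi_\rJ\ }\proj(\rA/\rJ)\longrightarrow0\]
is short exact.
\end{lemma}

\begin{proof}
A morphism $X/(X\cdot\rJ)\to Y/(Y\cdot\rJ)$ lifts to $X\to Y$ by projectivity of $X$, so $\Phi_\rJ$ is full. It sends $\rF\rA$ to $\rF(\rA/\rJ)$. Since idempotents lift along surjections of finite-dimensional algebras, it is dense.

Let $\rJ$ be idempotent. The submodule $P\cdot\rJ$ maps onto $\rJ\cdot\rJ=\rJ$. As $P\to\rJ$ is a projective cover, $P\cdot\rJ=P$, and so $\bfG(P)\subseteq\bfN_\rJ$. By \eqref{dot}, $(\rF\rA)\cdot\rJ$ is the image of $\rF P\to\rF\rA$. By projectivity, any morphism $X\to\rF\rA$ annihilated by $\Phi_\rJ$ therefore factors through $\rF P$. Passing to summands of $\rF\rA$, every morphism annihilated by $\Phi_\rJ$ factors through an object of $\bfG(P)$. This proves exactness. Applied to identity morphisms, it also gives $\bfN_\rJ\subseteq\bfG(P)$.
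\end{proof}

For a $2$-subrepresentation $\bfN\subseteq\proj(\rA)$ and $M\in\rmod(\rA)$, the {\bf trace} $\tr_\bfN(M)$ is the sum of the images of all module maps $N\to M$ with $N\in\bfN$. As $M$ has finite length, it is the image of a single such map. Module maps preserve traces, and the image of $\rF\tr_\bfN(M)\to\rF M$ lies in $\tr_\bfN(\rF M)$. In particular, $\rG\mapsto\tr_\bfN(\rG\rA)$ is a stable family for $\rA$.

\begin{lemma}\label{trace}
Let $\bfN\subseteq\proj(\rA)$ be a $2$-subrepresentation and put $\rJ_\bfN=\tr_\bfN(\rA)$.
\begin{enumerate}[$($i$)$]
\item $\rJ_\bfN$ is an ideal, and it is contained in every ideal $\rJ$ with $\bfN\subseteq\bfN_\rJ$.
\item If $\bfN=\bfN_\rJ$ for an idempotent ideal $\rJ$, then $\rJ=\rJ_\bfN$.
\item If $\bfN\subseteq\bfN_\rJ$ for $\rJ=\rJ_\bfN$, then $\rJ$ is idempotent and $\bfN=\bfN_\rJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an epimorphism $N\to\rJ_\bfN$ with $N\in\bfN$.

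(i) Choose an epimorphism $\rF\to\rA$ in $\ocC$ with $\rF\in\cC$. The image of $\rA\rJ_\bfN\to\rA$ is the image of the module map $\rF N\to\rA\rA\to\rA$, so it lies in $\rJ_\bfN$. Thus the right submodule $\rJ_\bfN$ is an ideal. If $N\cdot\rJ=N$, then $\rJ_\bfN=\rJ_\bfN\cdot\rJ\subseteq\rJ$ by \eqref{dot}.

(ii) The projective cover of $\rJ$ lies in $\bfN$ by Lemma \ref{ses}, so $\rJ\subseteq\rJ_\bfN$. Now use (i).

(iii) From $N\cdot\rJ=N$ we get $\rJ\cdot\rJ=\rJ$. The projective cover $P$ of $\rJ$ is a summand of $N$, so $\bfN_\rJ=\bfG(P)\subseteq\bfN$.
\end{proof}

For fiat $\cC$, the first assertion below is dual to \cite[Proposition 11]{MMMZ}. Note that we assume no relation between $\rA$ and an algebra which realises $\bfK$.

\begin{proposition}\label{quotients}
Let $\pi\colon\proj(\rA)\to\bfK$ be a full and dense morphism of finitary $2$-representations. Then $\bfK$ is algebraic if and only if $\ker\pi=\ker\Phi_\rJ$ for some ideal $\rJ$ of $\rA$. Moreover, $\rJ\mapsto\bfN_\rJ$ is an isomorphism of posets from the idempotent ideals of $\rA$ to the $2$-subrepresentations $\bfN$ for which $\proj(\rA)/\bfN$ is algebraic.
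\end{proposition}

\begin{proof}
If $\ker\pi=\ker\Phi_\rJ$, then $\bfK\simeq\proj(\rA/\rJ)$ by Lemma \ref{ses}. Conversely, let $\bfK$ be algebraic and put $X=\pi(\rA)$. Since $\rA$ satisfies (F) and $\pi$ is full and dense, $X$ satisfies (F) in $\bfK$. By Lemma \ref{strong}(iii), applied to an algebra which realises $\bfK$, the object $X$ is strong.

The rule $t^\flat\mapsto\pi(t)^\flat$ defines an algebra map $q\colon\rA=[\rA,\rA]\to[X,X]$. It is an epimorphism in $\ocC$, as $\pi$ is full. Let $\rJ$ be its kernel. Any module map $f\colon\rH\rA\to\rG\rA$ can be written as $\rG t\circ u\rA$. Then $f^\flat=\rG t^\flat\circ u$, and hence
\[\pi(f)^\flat=\theta_{\rG,X}\circ\rG q\circ f^\flat.\]
Here $\theta_{\rG,X}$ is invertible, and $\rG q\circ f^\flat$ corresponds to $\Phi_\rJ(f)$ under \eqref{free}. So $\pi(f)=0$ if and only if $\Phi_\rJ(f)=0$. Passing to summands gives $\ker\pi=\ker\Phi_\rJ$.

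By Lemmas \ref{ses} and \ref{trace}(ii), the map $\rJ\mapsto\bfN_\rJ$ is well defined and injective, and it preserves and reflects inclusions. Suppose that $\proj(\rA)/\bfN$ is algebraic. By the above, $\bfN$ generates $\ker\Phi_\rJ$ for some ideal $\rJ$. In particular $\bfN\subseteq\bfN_\rJ$, so $\rJ_\bfN\subseteq\rJ$. If $P$ is the projective cover of $\rJ$, then $\Phi_\rJ$ annihilates $P\to\rJ\subseteq\rA$. This map thus factors through an object of $\bfN$, so $\rJ=\rJ_\bfN$. Lemma \ref{trace}(iii) completes the proof.
\end{proof}

\subsection{The right-hand term}

\begin{lemma}\label{top}
Let $N\in\proj(\rA)$ be indecomposable. There is an indecomposable $\rF\in\cC$ such that $N$ is a summand of the module $\rF\rA$ and $\Hom_{\ocC}(N,L_\rF)\ne0$.
\end{lemma}

\begin{proof}
Let $\bigoplus_i\rF_i\to N$ be a projective cover in $\ocC$, with all $\rF_i$ indecomposable. Each $L_{\rF_i}$ is a quotient of $N$. The induced module map $\bigoplus_i\rF_i\rA\to N$ is an epimorphism, so it splits. By the Krull--Schmidt theorem, $N$ is a summand of some $\rF_i\rA$.
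\end{proof}

\begin{proposition}\label{right}
The following are equivalent.
\begin{enumerate}[$($a$)$]
\item $\cC$ is regular.
\item For every $\rA$, every $2$-subrepresentation of $\proj(\rA)$ equals $\bfN_\rJ$ for an idempotent ideal $\rJ$.
\item Statement {\rm(b)} holds for $\rA=\one$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Given $\bfN$, put $\rJ=\rJ_\bfN$, $\rB=\rA/\rJ$ and $\bfN'=\add\Phi_\rJ(\bfN)\subseteq\proj(\rB)$. By Lemma \ref{trace}(iii), it suffices to prove $\bfN'=0$.

Let $N\in\bfN$. By fullness, every morphism $\Phi_\rJ(N)\to\rB$ comes from a morphism $N\to\rA$. The latter has image in $\rJ$, so the former is zero. Hence the stable family $K(\rG)=\tr_{\bfN'}(\rG\rB)$ satisfies $K(\one)=0$.

Suppose that $\bfN'$ contains an indecomposable object $N'$, and choose $\rF$ for $N'$ as in Lemma \ref{top}. Projection onto $N'$ followed by a non-zero map to $L_\rF$ is a morphism $\rF\rB\to L_\rF$. It does not vanish on $N'\subseteq K(\rF)$, which contradicts Proposition \ref{key}.

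(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Let $\rF$ be indecomposable and $\bfN=\bfG(\rF)\subseteq\bfP$. By (c) and Lemma \ref{trace}(ii), we have $\rF\cdot\rJ_\bfN=\rF$. The ideal $\rJ_\bfN$ is the image of some $\varepsilon\colon\rG\rF\to\one$, so $\rF\varepsilon$ is an epimorphism in $\ocC$. It splits because $\rF$ is projective.
\end{proof}

\subsection{The left-hand term}

\begin{proposition}\label{left}
The following are equivalent.
\begin{enumerate}[$($a$)$]
\item Every left cell contains a $1$-morphism which has a left adjoint.
\item $\cC$ is regular and, for every $\rA$, every $2$-subrepresentation of $\proj(\rA)$ is generated by an object which is strong in $\proj(\rA)$.
\item If the middle term of a short exact sequence is algebraic, then so are both outer terms.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). Let $\rF$ be indecomposable. Choose $\rH\sim_L\rF$ with a left adjoint $\rW$ and counit $\varepsilon\colon\rW\rH\to\one$. Then $\rH\varepsilon$ is a split epimorphism, and so is the summand $\rF\varepsilon$ of $\rE\rH\varepsilon$. If $r\colon\rE\rF\to\rH$ is a split epimorphism, then so is $\rF(\varepsilon\circ\rW r)$. Hence $\cC$ is regular.

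Now let $\bfN\subseteq\proj(\rA)$. Decompose each $X\in\proj(\rA)$ as $X'\oplus X''$, where $X'\in\bfN$ and $X''$ has no non-zero summand in $\bfN$. Both parts are unique up to isomorphism. Put $Q(\rG)=(\rG\rA)''$. Since $\rE\big((\rG\rA)'\big)\in\bfN$, we have $Q(\rE\rG)\cong(\rE Q(\rG))''$. We obtain split epimorphisms
\[\pi_\rG\colon\rE Q(\rG)\to Q(\rE\rG)\qquad\text{with kernel }(\rE Q(\rG))'.\]

Let $N\in\bfN$ be indecomposable. Choose $\rF$ as in Lemma \ref{top}, and $\rH\sim_L\rF$ with a left adjoint. Lemma \ref{balance}, for the two-sided cell of $\rF$, shows that $(\rE Q(\rH))'$ has no non-zero morphism to $L_\rF$. So $N$ is not a summand of $\rE Q(\rH)$. But $N$ is a summand of $\rF\rA$, and hence of
\[\rE\rH\rA=\rE\big((\rH\rA)'\big)\oplus\rE Q(\rH).\]
Therefore $N\in\bfG((\rH\rA)')$. The object $(\rH\rA)'$ lies in $\bfN$ and is strong by Lemma \ref{strong}(ii). The direct sum of these objects, over the finitely many $N$, is a strong generator of $\bfN$.

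(b)$\Rightarrow$(c). Use Lemma \ref{strong}(i) for the left-hand term. For the right-hand term, use Proposition \ref{right} and Lemma \ref{ses}.

(c)$\Rightarrow$(a). By Propositions \ref{quotients} and \ref{right}, $\cC$ is regular. Let $\rF$ be indecomposable. Then $\bfN=\bfG(\rF)\subseteq\bfP$ is algebraic, so it has a generator which is strong in $\bfN$. Some indecomposable summand $\rH$ of this generator satisfies $\rH\le_L\rF$. As $\rH\in\bfN$, we have $\rH\sim_L\rF$.

Choose $\varepsilon\colon\rG\rH\to\one$ and a section $s\colon\rH\to\rH\rG\rH$ of $\rH\varepsilon$. Apply (F) in $\bfN$ to $s$, with $X=\rH$ and $Y=\rG\rH$. This gives $s=\rH t\circ u\rH$ with $u\colon\one\to\rH\rH'$ and $t\colon\rH'\rH\to\rG\rH$. Then $\rH(\varepsilon\circ t)\circ u\rH=\id_\rH$, and $\rH$ has a left adjoint by Lemma \ref{adjoints}(i).
\end{proof}

In the next proposition, the implications starting from (a) are dual to results of \cite{MMMT} and \cite{CMi}. Our contribution is their converses.

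\begin{proposition}\label{fiat}
The following are equivalent.
\begin{enumerate}[$($a$)$]
\item $\cC$ is weakly fiat.
\item Every finitary $2$-representation is algebraic.
\item For every $\rA$ and every idempotent ideal $\rJ$, with projective cover $P$, the morphism $-\otimes_{[P,P]}P\colon\proj([P,P])\to\bfN_\rJ$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (a). If $\rW$ is left adjoint to $\rG$, then $\theta_{\rG,Y}$ induces the bijections
\[\Hom(\rF,\rG[X,Y])\cong\Hom(\rW\rF,[X,Y])\cong\Hom(\rW\rF X,Y)\cong\Hom(\rF X,\rG Y).\]
So every object of every finitary $2$-representation is strong, and Lemma \ref{strong}(i) gives (b) and (c).

(b)$\Rightarrow$(a). Let $\bfM$ have as objects the pairs $(\rF_1,\rF_2)$ of $1$-morphisms. A morphism $(\rF_1,\rF_2)\to(\rG_1,\rG_2)$ is a triple $(f_1,f_2,g)$ with $f_i\colon\rF_i\to\rG_i$ and $g\colon\rF_1\rE\to\rG_2$. Composition is given by
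\[(f_1',f_2',g')\circ(f_1,f_2,g)=(f_1'\circ f_1,\ f_2'\circ f_2,\ f_2'\circ g+g'\circ f_1\rE).\]
A $1$-morphism acts by left multiplication on all components, and a $2$-morphism $u$ acts by $(u\rF_1,u\rF_2,0)$. Each object is a finite direct sum of objects $(\rF,0)$ and $(0,\rF)$ with local endomorphism algebras. So $\bfM$ is a finitary $2$-representation.

By (b), it has a strong generator $(\rH_1,\rH_2)$. Then $X=(\rH_1,0)$ is strong. Also $(\one,0)$ is a summand of some $\rG(\rH_1,\rH_2)$, so $\one$ is a summand of $\rG\rH_1$. Apply (F) to
\[(0,0,\id_{\rH_1\rE})\colon X\to(0,\rH_1\rE)=\rH_1\rE\,(0,\one).\]
We obtain $u\colon\one\to\rH_1\rE\rH'$ and $t=(0,0,\varepsilon)$, with $\varepsilon\colon\rH'\rH_1\rE\to\one$, such that $\rH_1\rE\varepsilon\circ u\rH_1\rE=\id$. The three parts of Lemma \ref{adjoints} show in turn that $\rH_1\rE$ has a left adjoint, that $\rE$ has one, and that $\cC$ is weakly fiat.

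(c)$\Rightarrow$(a). Consider the triangular matrix algebra and the idempotent ideal
\[\rA=\begin{pmatrix}\one&\rE\\0&\one\end{pmatrix},\qquad\rJ=\begin{pmatrix}0&\rE\\0&\one\end{pmatrix}.\]
The second row $X$ of $\rA$ is a projective module with $\Hom_\rA(\rF X,\rG X)=\Hom_\cC(\rF,\rG)$. As a right module, $\rJ\cong(\rE\oplus\one)X$ is projective, so $P=\rJ$. Thus $\bfN_\rJ=\bfG(X)\simeq\bfP$, with $P$ corresponding to $\rE\oplus\one$. The equivalence in (c) sends the strong object $[P,P]$ to $P$. Hence $\rE\oplus\one$ is strong in $\bfP$, and Lemmas \ref{strong}(ii) and \ref{adjoints}(iii) give (a).
\end{proof}

\subsection{The main result}

We now return to coalgebras. In the statement, $[\rI,\rI]$ denotes the internal hom coalgebra, as in Subsection \ref{duality}.

\begin{theorem}\label{main}
Let $\cC$ be a finitary $2$-category over an arbitrary field.
\begin{enumerate}[$($i$)$]
\item Let $\rC$ be a coalgebra $1$-morphism. For each coidempotent subcoalgebra $\rD$, with $\rI$ the injective hull of the comodule $\rC/\rD$, there is a short exact sequence
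\begin{equation}\label{mainses}
0\longrightarrow\bfG(\rI)\longrightarrow\inj_{\ucC}(\rC)\xrightarrow{-\square_\rC\rD}\inj_{\ucC}(\rD)\longrightarrow0.
\end{equation}
This defines a bijection between the coidempotent subcoalgebras of $\rC$ and the short exact sequences $0\to\bfN\to\inj_{\ucC}(\rC)\to\bfK\to0$ with $\bfK$ coalgebraic. Its inverse sends a sequence to the largest subcoalgebra $\rD$ such that $X\square_\rC\rD=0$ for all $X\in\bfN$.

\item The following are equivalent.
\begin{enumerate}[$($a$)$]
\item $\cC$ is coregular.
\item For every $\rC$, every short exact sequence with middle term $\inj_{\ucC}(\rC)$ has the form \eqref{mainses}.
\item Statement {\rm(b)} holds for $\rC=\one$.
\end{enumerate}

\item The following are equivalent.
\begin{enumerate}[$($a$)$]
\item Every left cell contains a $1$-morphism which has a right adjoint.
\item For every $\rC$, every short exact sequence with middle term $\inj_{\ucC}(\rC)$ has the form
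\[0\to\inj_{\ucC}(\rB)\xrightarrow{-\square_\rB\rI'}\inj_{\ucC}(\rC)\xrightarrow{-\square_\rC\rD}\inj_{\ucC}(\rD)\to0,\]
where $\rD$ is coidempotent, $\rI'$ is an injective comodule and $\rB=[\rI',\rI']$.
\item If the middle term of a short exact sequence is coalgebraic, then so are both outer terms.
\end{enumerate}

\item The following are equivalent.
\begin{enumerate}[$($a$)$]
\item $\cC$ is weakly fiat.
\item Every finitary $2$-representation is coalgebraic.
\item For all $\rC,\rD,\rI$ as in {\rm(i)}, the morphism $-\square_{[\rI,\rI]}\rI$ is an equivalence from $\inj_{\ucC}([\rI,\rI])$ to $\bfG(\rI)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We apply the results of this section to $\cC^\co$ and translate them using Subsection \ref{duality}.

(i) Exactness is Lemma \ref{ses}, and the bijection is Proposition \ref{quotients}. By Lemma \ref{trace}(i) and (ii), an idempotent ideal $\rJ$ is the smallest ideal $\rJ'$ for which $\Phi_{\rJ'}$ annihilates $\bfN_\rJ$. This gives the description of the inverse.

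(ii) This is Proposition \ref{right}.

(iii) The equivalence of (a) and (c) is contained in Proposition \ref{left}, and (b) clearly implies (c). If (a) holds, then Proposition \ref{left} shows that $\cC$ is coregular, so (ii) provides $\rD$. The same proposition provides a strong generator $\rI'$ of the left-hand term, and Lemma \ref{strong}(i) gives (b).

(iv) This is Proposition \ref{fiat}, since $\cC$ is weakly fiat if and only if $\cC^\co$ is.
\end{proof}

\begin{remark}
For weakly fiat $\cC$, parts (i) and (iv) recover \cite[Theorem 20]{CMi}. If $\cC$ is not coregular, then (i) and (ii) show that some quotient $\bfP/\bfN$ is not equivalent to $\inj_{\ucC}(\rD)$ for any coalgebra $\rD$. So the range in (ii) cannot be enlarged by weakening coidempotency, or by allowing coalgebras other than subcoalgebras of $\rC$.
\end{remark}

\section{Examples}\label{s4}

\subsection{Projective functors}\label{projfun}

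Let $\Bbbk$ be algebraically closed. Let $R\ne\Bbbk$ be a basic connected finite-dimensional algebra, with a complete set $e_1,\dots,e_n$ of primitive orthogonal idempotents. The $2$-category $\cC_R$ of \cite[Subsection 7.3]{MM1} has one object. Its $1$-morphisms are given by tensoring with the bimodules in $\add(R\oplus(R\otimes_\Bbbk R))$, and its $2$-morphisms are all natural transformations. The indecomposables are $\one=R$ and $\rF_{ij}=Re_i\otimes_\Bbbk e_jR$. The left cells are $\{\one\}$ and $\{\rF_{1j},\dots,\rF_{nj}\}$ for $1\le j\le n$.

\emph{The $2$-category $\cC_R$ is regular for every $R$.} Indeed, let $m\colon\rF_{jj}\to\one$ be multiplication. Then $\rF_{ij}m$ is a surjection onto a projective bimodule, so it splits. We can take for $\varepsilon$ the composite of $m$ with a split epimorphism $\rF_{ji}\rF_{ij}\to\rF_{jj}$.

\emph{The $1$-morphism $\rF_{ij}$ has a left adjoint if and only if $Re_i$ is injective.} The left adjoint of the functor $M\mapsto Re_i\otimes_\Bbbk e_jM$ is given by the bimodule $Re_j\otimes_\Bbbk\Hom_\Bbbk(Re_i,\Bbbk)$. It sends every module to a projective one, so it has no summand $\one$. It therefore belongs to $\cC_R$ exactly when the right module $\Hom_\Bbbk(Re_i,\Bbbk)$ is projective.

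\emph{The $2$-category $\cC_R$ is coregular if and only if $R$ is self-injective.} If $R$ is self-injective, then $\cC_R$ is weakly fiat by the previous paragraph and Lemma \ref{adjoints}(iii). Otherwise, the injective hull $I_j$ of some simple module $S_j=\operatorname{top}(Re_j)$ is not projective. For any $\eta\colon\one\to\rF_{kj}$, the component $\eta_{I_j}$ has projective target, so it is not injective and vanishes on $S_j$. By naturality and exactness of $\rF_{kj}$, we get $\eta_{S_j}=0$. In terms of bimodules, this says
\begin{equation}\label{radical}
\eta(R)\subseteq Re_k\otimes_\Bbbk e_j\rad R.
\end{equation}
Every $\rG\rF_{jj}$ is a direct sum of $1$-morphisms $\rF_{kj}$. So, for any $\eta\colon\one\to\rG\rF_{jj}$, the transformation $\rF_{jj}\eta$ vanishes at $S_j$. Since $\rF_{jj}S_j\ne0$, it is not a split monomorphism.

The table records whether the equivalent conditions in parts (ii), (iii) and (iv) of Theorem \ref{main} hold. Part (i) applies to every row.
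\[
\begin{array}{cc|ccc}
\cC&R&\text{(ii)}&\text{(iii)}&\text{(iv)}\\\hline
\cC_R&\Bbbk[x,y]/(x,y)^2&\text{no}&\text{no}&\text{no}\\
\cC_R^\co&\Bbbk[x,y]/(x,y)^2&\text{yes}&\text{no}&\text{no}\\
\cC_R^\co&\Bbbk(1\to2)&\text{yes}&\text{yes}&\text{no}\\
\cC_R^\co&\Bbbk[x]/(x^2)&\text{yes}&\text{yes}&\text{yes}
\end{array}
\]

\subsection{A stable ideal which does not come from an ideal}

Regularity does not imply that all $\cC$-stable ideals of $\proj(\rA)$ come from ideals of $\rA$. Take $\cC_R$ with $R=\Bbbk[x,y]/(x,y)^2$, and put $\rA=\one$ and $\rF=R\otimes_\Bbbk R$. Let $\mathcal I$ be the stable ideal of $\bfP$ generated by the bimodule map $\eta\colon\one\to\rF$ with $\eta(1)=x\otimes x$.

Suppose $\mathcal I=\ker\Phi_\rJ$. Then $\rJ$ is the sum of the images in $\overline{\cC_R}$ of the morphisms in $\mathcal I$ with target $\one$. It is thus the sum of the images of the morphisms $h=\varepsilon\circ\rG\eta$, where $\rG\in\{\one,\rF\}$ and $\varepsilon\colon\rG\rF\to\one$. For $\rG=\one$ we have $h=0$, as $xRx=0$. Since the image of $\eta$ lies in $\rF\cdot\rJ$, it follows that $\eta$ is a sum of morphisms $\rF h\circ u$ with $u\colon\one\to\rF\rF$ and $h=\varepsilon\circ\rF\eta$.

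As a bimodule map, $\rF\eta$ sends $a\otimes b$ to $a\otimes bx\otimes x$, so $h$ vanishes on $R\otimes_\Bbbk\rad R$. By \eqref{radical}, $u(R)\subseteq R\otimes_\Bbbk R\otimes_\Bbbk\rad R$. Hence each $\rF h\circ u$ is zero, contradicting $\eta\ne0$.

\subsection{Semisimple $2$-categories}

For semisimple $2$-categories, the conditions in parts (ii), (iii) and (iv) of Theorem \ref{main} coincide.

\begin{corollary}\label{semisimple}
Let $\cC$ be a finitary $2$-category with semisimple morphism categories. The following are equivalent.
\begin{enumerate}[$($a$)$]
\item $\cC$ is coregular.
\item For each indecomposable $\rF\in\cC(\ti,\tj)$, the identity $\one_\ti$ is a summand of some $\rG\rF$.
\item $\cC$ is weakly fiat.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\ocC\simeq\cC$ and each $\one_\ti$ is simple, so non-zero morphisms to or from $\one_\ti$ split. Hence (b) is equivalent both to coregularity and to regularity. As (c) implies (a), it remains to deduce (c) from (b).

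Let $\rF\in\cC(\ti,\tj)$ be indecomposable. Then $\one_\tj\le_J\rF\sim_J\one_\ti$. By (b), $\cC(\tj,\ti)$ is non-zero, so the same argument gives $\one_\ti\le_J\one_\tj$. Thus each indecomposable $1$-morphism lies in the two-sided cell of the identities on its source and its target. It follows that $\le_J$ is symmetric, so $\cC_{\ge\J}=\add\J$ for every two-sided cell $\J$.

We show that $\rE$ is strong in $\bfP$. Fix $Y\in\bfP$. By naturality and \eqref{lax}, the kernels $K(\rG)$ of $\theta_{\rG,Y}\colon\rG[\rE,Y]\to[\rE,\rG Y]$ form a stable family with $K(\one)=0$. For indecomposable $\rF$, the object $\rF[\rE,Y]$ is a direct sum of simple objects in the two-sided cell of $\rF$. So $K(\rF)=0$ by Proposition \ref{key}, and all $\theta_{\rG,Y}$ are monomorphisms.

Fix a two-sided cell $\J$, with $d$ and $\lambda$ as in Lemma \ref{perron}. If $Y\in\J$ and $\rH$ is an indecomposable summand of $[\rE,Y]$, then $\Hom(\rH\rE,Y)\ne0$. So $\rH\le_JY$, and $\rH\in\J$. Therefore $k(Y)=d([\rE,Y])$ is a weight. Since $\theta_{\rE,Y}$ is a monomorphism,
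\[k(\rE Y)\ge d(\rE[\rE,Y])=\lambda k(Y)\qquad\text{for all }Y\in\add\J.\]
Lemma \ref{perron}(ii), applied to $-k$, gives equality, so $\theta_{\rE,Y}$ is invertible. By additivity, all $\theta_{\rG,Y}$ are invertible. Now Lemmas \ref{strong}(ii) and \ref{adjoints}(iii) give (c).
\end{proof}

With one object, this says that a finite semisimple monoidal category with simple unit is rigid as soon as each simple $X$ admits some $Y$ with $\Hom(Y\otimes X,\one)\ne0$. In particular, for such categories, weak rigidity in the sense of \cite[Definition 5.3.4]{BK} implies rigidity. In \cite{EP}, this implication is proved assuming a braiding, and with moderate growth in place of finiteness. Without a braiding, finiteness cannot be dropped, since categories of crystals are weakly rigid but not rigid, see \cite[Proposition 2F.6]{AHT}.

\end{document}
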